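\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Lipschitz regularity for nonuniformly elliptic integrals with H\"older zero-order terms, and orthotropic functionals with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove gradient bounds for scalar minimizers of non-differentiable integrals, with an admissible nonuniformity of the ellipticity that is independent of the H\"older exponent of the zero-order term. Under the bounded slope condition no upper growth bound is needed at all. For local minimizers with $(2,q)$-ellipticity in dimension $n\ge6$ we determine the exact range of $q$. The method also gives Lipschitz regularity for bounded minimizers of orthotropic functionals with arbitrary exponents $p_i>1$.
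\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $\Omega\subseteq\R^n$ be bounded and open. We study gradient bounds for scalar minimizers of
\begin{equation}\label{F}
 \F[w]:=\int_\Omega\big[f(\D w)+g(\,\cdot\,,w)\big]\dx
\end{equation}
with a convex integrand $f\colon\R^n\to\R$ and a Carath\'eodory integrand $g\colon\Omega\times\R\to\R$. Of $g$ we ask only that $g(\,\cdot\,,0)\in L^1(\Omega)$ and
\begin{equation}\label{g}
 |g(x,y)-g(x,\widehat y)|\le\Gamma(x)|y-\widehat y|^\beta
 \qquad\text{for all }x\in\Omega\text{ and }y,\widehat y\in\R
\end{equation}
with $\beta\in(0,1]$ and $\Gamma\ge0$. In general, $\F$ then has no Euler equation. The question is how far $f$ may deviate from uniform ellipticity, and how the answer depends on $\beta$.

We express ellipticity through the second differences $\delta^2f(z,\zeta):=f(z+\zeta)+f(z-\zeta)-2f(z)$. For $1<p\le q<\infty$, $\nu,L>0$, and $\mu\in\{0,1\}$, we consider the conditions
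\begin{align}
 \delta^2f(z,\zeta)&\ge\nu(\mu+|z|+|\zeta|)^{p-2}|\zeta|^2,\label{low}\\
 \delta^2f(z,\zeta)&\le L\big[(\mu+|z|+|\zeta|)^{p-2}+(\mu+|z|+|\zeta|)^{q-2}\big]|\zeta|^2.\label{up}
\end{align}
Both follow by integration from the customary $(p,q)$-bounds on $\D^2f$. For $\Gamma$ we use the Lorentz condition
\begin{equation}\label{Gam}
 \Gamma\in L\Big(\frac n\beta,\frac1{r-\beta}\Big),
 \qquad\text{where }r:=\begin{cases}p&\text{if }\mu=0\text{ and }p>2,\\2&\text{otherwise.}\end{cases}
\end{equation}
It holds in particular if $\Gamma\in L^s(\Omega)$ for some $s>n/\beta$.

\begin{defi}[minimizers and local minimizers]
A function $u\in W^{1,1}(\Omega)$ with $f(\D u)\in L^1(\Omega)$ is a minimizer of $\F$ if $\F[u]\le\F[u+\varphi]$ for all $\varphi\in W^{1,1}_0(\Omega)$. A local minimizer is a function which is a minimizer on every ball $B\Subset\Omega$.
\end{defi}

The first theorem concerns the Dirichlet problem and does not involve \eqref{up}.

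\begin{theo}[global Lipschitz regularity without upper growth bound]\label{T1}
Assume \eqref{g}, \eqref{low}, \eqref{Gam}. Let $\Omega$ be convex, and let $\phi$ satisfy the bounded slope condition with constant $K$ \textup{(}see Section \ref{S2}\textup{)}. Then every minimizer $u$ of $\F$ with boundary values $\phi$ is Lipschitz on $\Omega$. For $p\ge2$ we have
\[
 \|\D u\|_{L^\infty(\Omega)}\le K+c(n,p,\beta)\big(\nu^{-1}\|\Gamma\|_{L(n/\beta,1/(r-\beta))}\big)^{\frac1{r-\beta}}.
\]
\end{theo}

Without boundary conditions, some restriction on $q$ is necessary already for $g=0$; see \cite{Gia87,Mar91}. The one we need does not involve $\beta$.

\begin{theo}[local Lipschitz regularity with $\beta$-independent gap]\label{T2}
Assume \eqref{g}--\eqref{Gam} and
\begin{equation}\label{gap}
 q<p+2\max\{1,p/n\}.
\end{equation}
Then every locally bounded local minimizer of $\F$ is locally Lipschitz. If in addition $\frac1q\ge\frac1p-\frac1{n-1}$, then every local minimizer is locally bounded and hence locally Lipschitz.
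\end{theo}

Regularity for non-differentiable functionals goes back to Giaquinta and Giusti \cite{GG83,GG84}, who treated uniformly elliptic integrands. For $p<q$, the closest result known to us is due to De Filippis and Mingione \cite{DM23}. They prove local Lipschitz regularity for \eqref{F}, \eqref{g} under a Lorentz condition on $\Gamma$ and a bound of the form
\[
 \frac qp\le1+\kappa\,\frac\beta n\qquad\text{with an explicit factor }\kappa<1.
\]
This range collapses as $\beta\to0$. For integrands $f(x,\D w)$ which are $\alpha$-H\"older in $x$, such a collapse is unavoidable, and the sharp rate $q/p<1+\alpha/n$ was reached in \cite{DM25}; see also \cite{DDH26} for nearly linear growth. For \eqref{F} the correct rate has, to our knowledge, remained open. Theorem \ref{T2} shows that no collapse occurs: its hypotheses on $q$ hold whenever $q/p\le1+1/n$, for every $\beta>0$. For $p\le n$, condition \eqref{gap} is the classical condition $q<p+2$ for bounded minimizers with $g=0$; compare \cite{LU70,BF02}.

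Theorem \ref{T1} belongs to the Hilbert--Haar theory. There, zero-order terms have been treated in \cite{Sta63,BC07,BB16}, always with Lipschitz dependence on $y$. For radial $f$ of doubling type and $g$ linear in $y$, the space $L(n,1)$ was reached in \cite{CM11}. We know of no earlier result for $\beta<1$ without an upper bound on $f$.

Two conclusions are optimal, as Proposition \ref{P} will show. First, for $r=2$ and $n\ge3$ the second Lorentz index $\frac1{2-\beta}$ cannot be increased, even for the Dirichlet integrand. Second, for $p=2$ and $n\ge6$, Theorem \ref{T2} gives the exact answer to the question above: \emph{all local minimizers of all functionals satisfying \eqref{g}--\eqref{Gam} are locally Lipschitz if and only if $q\le\frac{2(n-1)}{n-3}$, whatever the value of $\beta$.}

We do not determine the exact local range for all pairs $(p,n)$, and we do not claim that the index $\frac1{p-\beta}$ is optimal in the degenerate case. For $g$ linear in $y$, the ranges of \cite{BM20,BS24} lie within $q/p<1+\frac2{n-1}$ when $n\ge3$. Ours contains them for $2\le p\le n-1$, but not for every $p$.

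Once the gradient is bounded, smoothness of $f$ gives the limit H\"older exponent.

\begin{theo}[$C^{1,\alpha}$ regularity with the limit exponent]\label{T3}
Let $f\in C^2(\R^n)$ with $\D^2f>0$ everywhere. Assume \eqref{g} with $\Gamma\in L^s(\Omega)$, where $s\in(n/\beta,\infty]$ and $\alpha:=\frac{\beta-n/s}{2-\beta}<1$. Then every locally Lipschitz local minimizer of $\F$ is in $C^{1,\alpha}_\loc(\Omega)$. In particular, this applies to the minimizers in Theorems \ref{T1} and \ref{T2}.
\end{theo}

Under quadratic growth this exponent is known; see \cite{GG84} and, for partial regularity of vectorial minimizers, \cite{SS24}. Theorem 1.4 of \cite{SS24} allows non-uniform ellipticity but assumes a gradient bound. Supplying that bound is our main contribution.

Our starting point is the device of Schmidt and Sch\"utt \cite[Section 5]{SS24}. They replace the Euler equation at scale $h$ by variations of the \emph{finite} amplitude $t=h^{1+\alpha}$, for which the quadratic term $(t/h)^2$ balances the zero-order error of size $t^\beta$. We apply such variations to two translates of $u$ at once. If $m(h)$ denotes the largest difference quotient of $u$ with step $he$, then the set
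\[
 \{x:u(x+he)-u(x)>h\,m(2h)\}
\]
cannot contain both $x$ and $x+he$. Thus it obeys a Poincar\'e inequality with constant $h$, however large its measure is. For bounded $\Gamma$ and $r=2$, each variation of amplitude $h^{1+\alpha}$ halves the measure of a level set. This leads to $m(h)\le m(2h)+c\,h^\alpha\log(1/h)$, and the errors are summable over dyadic $h$. No upper bound on $f$ enters, except through localization. Comparison with translates is classical in the Hilbert--Haar theory, and the level-set iteration is that of De Giorgi and Stampacchia. The passage from $2h$ to $h$ can be seen as a variational counterpart of the concave moduli of Ishii and Lions \cite{IL90}.

This argument needs convexity essentially in the direction $e$ only. Therefore it applies also to integrands which degenerate on unbounded sets.

\begin{theo}[orthotropic functionals with arbitrary exponents]\label{T4}
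Let $f(z)=\sum_{i=1}^n|z_i|^{p_i}$ with arbitrary $p_1,\dots,p_n\in(1,\infty)$, and assume \eqref{g} with $\Gamma\in L^s(\Omega)$ for some $s>n/\beta$. Then every locally bounded local minimizer of $\F$ is locally Lipschitz.
\end{theo}

For $g=0$ this is known if all $p_i\ge2$ \cite{BB20} or all $p_i\le2$ \cite{BBL24}; see also \cite{Lie05,LOS26}. For equal exponents $p_i>2$, linear terms $g(x,y)=b(x)y$ have been treated with Sobolev $b$ in \cite{BBLV18} and with bounded $b$ in \cite{Dem16}. Theorem \ref{T4} allows exponents on both sides of $2$, all $b\in L^s$ with $s>n$, and non-differentiable $g$.

Sections \ref{S2} and \ref{S3} fix notation and conventions. Section \ref{S4} contains a Caccioppoli inequality for pairs of minimizers, and Section \ref{S5} the estimate on thin level sets. Theorems \ref{T1}, \ref{T2}, \ref{T3} and the optimality statements are proved in Section \ref{S6}, and Theorem \ref{T4} in Section \ref{S7}.

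\section{Preliminaries}\label{S2}

\subsection*{Generalities}
We write $B_\rho$ for the ball of radius $\rho$ about $0$, and $c$ for positive constants that may change between occurrences. The function $\Gamma$ and all functions in $W_0^{1,1}$ are extended by zero.

\subsection*{Lorentz spaces}
Let $\Gamma^*$ be the decreasing rearrangement of $\Gamma$ and $\Gamma^{**}(V):=V^{-1}\int_0^V\Gamma^*$. Then
\begin{equation}\label{HL}
 \int_A\Gamma\dx\le V\,\Gamma^{**}(V)\qquad\text{whenever }|A|\le V.
\end{equation}
The space $L(m,\tau)$, $m>1$, is defined by finiteness of $\|\Gamma\|_{L(m,\tau)}^\tau:=\int_0^\infty(V^{1/m}\Gamma^{**}(V))^\tau\frac{\mathrm dV}V$. We set
\[
 \omega(\rho):=\big(\rho^\beta\Gamma^{**}(\rho^n)\big)^{\frac1{r-\beta}},\qquad
 \widetilde\omega(h):=\int_0^\infty\min\Big\{\Big(\frac h\rho\Big)^{\frac\beta{r-\beta}},\frac\rho h\Big\}\,\omega(\rho)\frac{\mathrm d\rho}\rho,\qquad
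 [\Gamma]:=\int_0^\infty\omega(\rho)\frac{\mathrm d\rho}\rho.
\]
Thus $n[\Gamma]=\|\Gamma\|_{L(n/\beta,1/(r-\beta))}^{1/(r-\beta)}$. Since $\Gamma^{**}$ decreases and $V\Gamma^{**}(V)$ increases, the values of $\omega$ on any interval $[\rho,2\rho]$ are comparable. Summing geometric series under the integral gives
\begin{equation}\label{sum}
 \sum_{i=0}^\infty\widetilde\omega(2^{-i}h)\le c\,[\Gamma]\qquad\text{for all }h>0.
\end{equation}
Condition \eqref{Gam} implies $\Gamma\in L(\frac n\beta,\frac1{2-\beta})\subseteq L^{n/\beta}$, and H\"older's inequality yields
\begin{equation}\label{Hoe}
 \int\Gamma|\varphi|^\beta\dx\le\|\Gamma\|_{L^{n/\beta}}\|\varphi\|_{L^{n/(n-1)}}^\beta|\{\varphi\ne0\}|^{1-\beta}.
\end{equation}
Hence, on Lipschitz domains, the zero-order term of $\F$ is continuous under strong $W^{1,1}$ convergence and under weak $W^{1,p}$ convergence with $p>1$.

\subsection*{The bounded slope condition}
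A function $\phi\colon\partial\Omega\to\R$ satisfies this condition with constant $K$ if, for each $x_0\in\partial\Omega$, there are affine functions $\ell^\pm$ with $|\D\ell^\pm|\le K$ and $\ell^-\le\phi\le\ell^+$ on $\partial\Omega$, with equality at $x_0$. Then $\phi$ is $K$-Lipschitz, and we extend it to a $K$-Lipschitz function on $\R^n$. On a ball, every $C^2$ function satisfies the condition with some $K$; see \cite[Chapter 1]{Giu03}.

\subsection*{An iteration lemma}
The next statement follows from Young's inequality and \cite[Lemma 6.1]{Giu03}.

\begin{lemma}[iteration lemma]\label{Lit}
Let $\Phi\colon[R/2,R]\to[1,\infty)$ be bounded. Suppose $\Phi(\rho)\le C(\rho'-\rho)^{-m}\Phi(\rho')^\vartheta$ for all $\rho<\rho'$, with $m>0$ and $\vartheta\in(0,1)$. Then $\Phi(R/2)\le c(C,m,\vartheta,R)$.
\end{lemma}

\section{Overall assumptions and settings}\label{S3}

Subtracting an affine function from $f$ does not change the minimizers, so we assume $f\ge f(0)=0$. Then $\delta^2f(z/2,z/2)\le f(z)\le\delta^2f(0,z)$. Hence \eqref{low} and \eqref{up} imply, respectively,
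\begin{equation}\label{growth}
 f(z)\ge c^{-1}|z|^p-c\qquad\text{and}\qquad f(z)\le c(1+|z|^q).
\end{equation}

We call $u\in W^{1,1}(U)$ a \emph{$\Gamma$-minimizer} on $U$ (for $f$) if $f(\D u)\in L^1(U)$ and
\[
 \int_Uf(\D u)\dx\le\int_Uf(\D u+\D\varphi)\dx+\int_U\Gamma|\varphi|^\beta\dx\qquad\text{for all }\varphi\in W_0^{1,1}(U).
\]
Minimizers of $\F$ are $\Gamma$-minimizers, and their translates have this property for the translated $\Gamma$. Affine functions are $0$-minimizers by Jensen's inequality.

Given $M\ge1$, condition \eqref{low} implies
\begin{equation}\label{Theta}
 \delta^2f\Big(\frac{z_0+z_1}2,\frac{z_1-z_0}2\Big)\ge\Theta(|z_1-z_0|),\qquad
 \Theta(\tau):=\begin{cases}c\,\nu\,(\tau^p+\tau^r)&\text{if }p\ge2,\\c\,\nu\,M^{p-2}\tau^2&\text{if }p<2,\end{cases}
\end{equation}
with $c=c(p)$. For $p\ge2$ this holds for all $z_0,z_1$, and for $p<2$ it holds if $|z_0|,|z_1|\le3M$. The function $\Theta$ is convex and satisfies
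\begin{equation}\label{a}
 \Theta(\tau)\ge\frac{4\tau^r}a\quad\text{with }a:=c(p)\,\nu^{-1}M^{(2-p)_+},
 \qquad\text{and}\qquad
 \Theta(\tau)\ge c\,\nu M^p\Big(\frac\tau M\Big)^{\max\{p,2\}}.
\end{equation}

Finally, we call $w\ge0$ \emph{$h$-thin} in the direction of a unit vector $e$ if $w(x)w(x+he)=0$ for a.e.\ $x\in\R^n$. For $k\ge0$ and $t>0$ we write
\[
 \psi_{k,t}:=\min\{(w-k)_+,t\}.
\]

\section{Caccioppoli inequality for pairs of minimizers}\label{S4}

The following lemma uses only convexity of $f$. The amplitude $t$ is left free and will be chosen in Section \ref{S5}.

\begin{lemma}[Caccioppoli inequality with prescribed amplitude]\label{Lcac}
For $i=0,1$, let $u_i$ be a $\Gamma_i$-minimizer on a bounded open set $U$, where $\Gamma_i$ is zero or a translate of $\Gamma$. Let $\chi$ be Lipschitz, and suppose $w:=(u_1-u_0-\chi)_+\in W_0^{1,1}(U)$. Put $\overline z:=\frac12(\D u_0+\D u_1)$, $\zeta:=\frac12\D\chi$, and $S:=\{k<w<k+t\}$. Then, for all $k\ge0$, $t>0$, and all positive $V\ge|\{w>k\}|$,
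\begin{equation}\label{cac}
 \int_S\delta^2f\Big(\overline z,\frac{\D u_1-\D u_0}2\Big)\dx\le\int_S\delta^2f(\overline z,\zeta)\dx+2t^\beta V\Gamma^{**}(V).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:=\psi_{k,t}$. We compare $u_1$ with $u_1-\frac12\psi$ and $u_0$ with $u_0+\frac12\psi$. On $S$ we have $\D\psi=\D u_1-\D u_0-2\zeta$, so the competitors have gradients $\overline z+\zeta$ and $\overline z-\zeta$. Off $S$ we have $\D\psi=0$ a.e. Adding the two inequalities gives
\[
 \int_S\big[f(\D u_1)+f(\D u_0)\big]\dx\le\int_S\big[f(\overline z+\zeta)+f(\overline z-\zeta)\big]\dx+t^\beta\int_{\{w>k\}}(\Gamma_0+\Gamma_1)\dx.
\]
We subtract $2\int_Sf(\overline z)\dx$, which is finite by convexity, and use \eqref{HL}.
\end{proof}

If \eqref{Theta} applies on $S$ and $\delta^2f(\overline z,\zeta)\le E$ there, then $|S|\le V$ and Jensen's inequality turn \eqref{cac} into
\begin{equation}\label{jen}
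 \Theta\Big(\frac1V\int_S|\D u_1-\D u_0|\dx\Big)\le E+2t^\beta\Gamma^{**}(V).
\end{equation}

\section{Estimates on thin level sets}\label{S5}

If $w\in W^{1,1}(\R^n)$ is $h$-thin in direction $e$, then so is $\psi=\psi_{k,t}$. Hence $\psi(x)\le|\psi(x+he)-\psi(x)|$ a.e., and
\begin{equation}\label{thin}
 t\,|\{w>k+t\}|\le\int\psi\dx\le h\int|\D_e\psi|\dx.
\end{equation}

\begin{lemma}[supremum estimate]\label{Lthin}
Let $w\in W^{1,1}(\R^n)$ be $h$-thin in some direction, with $|\{w>0\}|\le\rho_0^n$ and $h\le\rho_0$. Suppose that, with $a>0$ and $b\ge0$,
\begin{equation}\label{hyp}
 \frac1V\int|\D\psi_{k,t}|\dx\le b+\big(a\,t^\beta\Gamma^{**}(V)\big)^{1/r}
\end{equation}
holds for all $k\ge0$, $t>0$, and all positive $V\ge|\{w>k\}|$. Then, with $c=c(n,r,\beta)$,
\[
 \frac{\|w\|_{L^\infty}}h\le c\,b\Big(1+\log\frac{\rho_0}h\Big)+c\,a^{\frac1{r-\beta}}\,\widetilde\omega(h).
\]
\end{lemma}

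\begin{proof}
If $b=0$ and $\Gamma=0$, then $w=0$, so we exclude this case. Put $\rho_j:=2^{-j}\rho_0$, $V_j:=\rho_j^n$, and $\ell_j:=\min\{h,\rho_j\}$. Suppose $|\{w>k_j\}|\le V_j$, as is true for $k_0:=0$. Sobolev's inequality gives $\int\psi\dx\le\rho_j\int|\D\psi|\dx$ for $\psi=\psi_{k_j,t}$. Together with \eqref{thin} and \eqref{hyp} this yields
\[
 t\,|\{w>k_j+t\}|\le\ell_jV_j\Big[b+\big(a\,t^\beta\Gamma^{**}(V_j)\big)^{1/r}\Big].
\]
We balance the powers of $t$ by choosing the amplitude
\[
 t_j:=2^{n+1}\ell_jb+\big(2^{(n+1)r}a\,\ell_j^r\,\Gamma^{**}(V_j)\big)^{\frac1{r-\beta}}.
\]
For $t=t_j$ the right-hand side above is at most $2^{-n}V_jt_j$. Thus $k_{j+1}:=k_j+t_j$ satisfies $|\{w>k_{j+1}\}|\le V_{j+1}$. By induction, $w\le\sum_jt_j$ a.e. Now $\sum_j\ell_j\le c\,h(1+\log(\rho_0/h))$, and
\[
 \big(\ell_j^r\Gamma^{**}(V_j)\big)^{\frac1{r-\beta}}=h\min\Big\{\Big(\frac h{\rho_j}\Big)^{\frac\beta{r-\beta}},\frac{\rho_j}h\Big\}\omega(\rho_j).
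\]
The sum of these terms is at most $c\,h\,\widetilde\omega(h)$, and the claim follows.
\end{proof}

Next we construct the thin functions used in the interior estimates. Let $u$ be a Lipschitz $\Gamma$-minimizer on $B_R$ with $R\le1$. Fix $R/2\le\rho<\rho'\le R$, a unit vector $e$, and a positive $M\ge\|\D_eu\|_{L^\infty(B_{\rho'})}$. Put $d:=\rho'-\rho$, $U:=B_{\rho+2d/3}$, and $\chi_0(x):=3Md^{-1}(|x|-\rho)_+$. For $0<h\le d/3$ and $x\in U$ we define
\[
 W_h(x):=\frac{u(x+\frac h2e)-u(x-\frac h2e)}h-\chi_0(x),\qquad m(h):=\sup_U(W_h)_+.
\]
For $h\le d/6$ we set $w_h:=h\,(W_h-m(2h))_+$.

\begin{lemma}[localized differences]\label{Lloc}
The function $w_h$ vanishes outside $B_{\rho+d/3}$, satisfies $w_h\le hM$, and is $h$-thin in direction $e$. Lemma \ref{Lcac} applies to $w_h$ with $u_1=u(\,\cdot+\frac h2e)$, $u_0=u(\,\cdot-\frac h2e)$, and $|\zeta|\le3hM/d$. Moreover, if $h_0\le d/3$ and $h_i:=2^{-i}h_0$, then
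\begin{equation}\label{tele}
 \D_eu\le m(h_0)+\sum_{i=1}^\infty\frac{\|w_{h_i}\|_{L^\infty}}{h_i}\qquad\text{a.e.\ in }B_\rho.
\end{equation}
\end{lemma}

\begin{proof}
The first two claims follow from $W_h\le M-\chi_0$. Suppose that $w_h$ is positive at $x$ and at $x+he$. Convexity of $\chi_0$ gives
\[
 W_{2h}(x+\tfrac h2e)\ge\tfrac12\big[W_h(x)+W_h(x+he)\big]>m(2h),
\]
which is impossible. In Lemma \ref{Lcac} we take $\chi=h\chi_0+h\,m(2h)$. Finally, $m(h)\le m(2h)+\|w_h\|_{L^\infty}/h$, and $W_h\to\D_eu$ a.e.\ in $B_\rho$ as $h\to0$. This proves \eqref{tele}.
\end{proof}

\section{Proofs of the regularity theorems}\label{S6}

\subsection{The Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{T1}]
In Steps 1 and 2 we assume either that $p\ge2$, or that $p<2$ and $u$ is already known to be Lipschitz. In the latter case we put $M:=1+K+\|\D u\|_{L^\infty(\Omega)}$. Let $a$ be as in \eqref{a}, and let $h_i:=2^{-i}\operatorname{diam}\Omega$. We use Lemma \ref{Lcac} with constant $\chi$. Then \eqref{jen} holds with $E=0$, and \eqref{hyp} holds with $b=0$. In Lemma \ref{Lthin} we take $\rho_0=h_0$.

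\smallskip
\emph{Step 1: Estimate at the boundary.}
Fix $x_0\in\partial\Omega$ and the corresponding $\ell^+$. By convexity there is a unit vector $e$ such that $\lambda(x):=(x-x_0)\cdot e$ satisfies $0<\lambda<h_0$ on $\Omega$. We construct $K_i\ge0$ with
\begin{equation}\label{bar}
 u\le\ell^++K_i\lambda\qquad\text{a.e.\ on }\Omega\cap\{\lambda>h_i\}.
\end{equation}
For $i=0$ we take $K_0:=0$. Given $K_i$, the function $w:=(u-\ell^+-K_i\lambda)_+$ is in $W_0^{1,1}(\Omega)$. It vanishes outside $\{0<\lambda\le h_i\}$, so it is $h_i$-thin. Lemmas \ref{Lcac} and \ref{Lthin}, with $u_1=u$ and the affine function $u_0=\ell^++K_i\lambda$, give $w\le c\,a^{1/(r-\beta)}h_i\widetilde\omega(h_i)$. Hence \eqref{bar} holds for $i+1$ with
\[
 K_{i+1}:=K_i+2c\,a^{1/(r-\beta)}\widetilde\omega(h_i).
\]
For $p<2$ we replace $K_{i+1}$ by $\min\{K_{i+1},2M\}$. This is allowed, because following the direction $-e$ to the boundary shows $u\le\ell^++2M\lambda$ on $\Omega$. It ensures $|\D u_0|\le3M$, as required in \eqref{Theta}.

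By \eqref{sum}, all $K_i$ are bounded by $K':=c\,a^{1/(r-\beta)}[\Gamma]$. We argue in the same way from below, and we let $x_0$ run through a countable dense subset of $\partial\Omega$. It follows that, for a.e.\ $x\in\Omega$,
\begin{equation}\label{bdry}
 |u(x)-\phi(x_0)|\le(K+K')|x-x_0|\qquad\text{for all }x_0\in\partial\Omega.
\end{equation}

\emph{Step 2: Halving the step size.}
Extend $u$ by $\phi$ to $\R^n$, and fix any unit vector $e$. By \eqref{bdry} we have $|u(x+he)-u(x)|\le(K+K')h$ for a.e.\ $x$ outside the convex set $U_h:=\Omega\cap(\Omega-he)$. Put
\[
 m_i:=\max\Big\{K+K',\ \operatorname*{ess\,sup}_{\R^n}\frac{u(\,\cdot+h_ie)-u}{h_i}\Big\}.
\]
As $U_{h_0}$ is empty, $m_0=K+K'$. Suppose $m_i<\infty$, write $h:=h_{i+1}$, and let
\[
 w:=\big(u(\,\cdot+he)-u-h\,m_i\big)_+.
\]
This function vanishes a.e.\ outside $U_h$ and thus belongs to $W_0^{1,1}(U_h)$. If $w(x)>0$ and $w(x+he)>0$, then $u(x+h_ie)-u(x)>h_im_i$, which happens only on a null set. So $w$ is $h$-thin. Lemmas \ref{Lcac} and \ref{Lthin}, with $u_1=u(\,\cdot+he)$ and $u_0=u$, give
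\[
 m_{i+1}\le m_i+c\,a^{1/(r-\beta)}\widetilde\omega(h_{i+1}).
\]
We sum by \eqref{sum}, let $i\to\infty$, and vary $e$. The result is
\begin{equation}\label{glob}
 \|\D u\|_{L^\infty(\Omega)}\le K+c\big(\nu^{-1}M^{(2-p)_+}\big)^{\frac1{r-\beta}}[\Gamma].
\end{equation}
For $p\ge2$ this is the assertion. For $p<2$ we have $\frac{2-p}{2-\beta}<1$, so \eqref{glob} bounds $M$ in terms of $n,p,\beta,\nu,K,[\Gamma]$.

\smallskip
\emph{Step 3: Removing the a priori assumption for $p<2$.}
We first approximate $u$ in energy by Lipschitz functions with the same boundary values; compare \cite{BMT14}. Assume $0\in\Omega$, and let $\eta_\eps$ be standard mollifiers. For $\theta,\tau\in(0,1)$ and small $\eps$, put
\[
 v:=\phi+\theta\,\eta_\eps*\big[\tau(u-\phi)(\,\cdot/\tau)\big].
\]
Then $v$ is Lipschitz and equals $\phi$ near $\partial\Omega$. Moreover,
\[
 \D v=\theta\,\eta_\eps*\big[\D u(\,\cdot/\tau)\big]+(1-\theta)\xi,\qquad
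 \xi:=\frac{\D\phi-\theta\,\eta_\eps*[\D\phi(\,\cdot/\tau)]}{1-\theta}.
\]
For fixed $\theta$, the field $\xi$ is uniformly bounded, and it tends to $\D\phi$ in measure as first $\eps\to0$ and then $\tau\to1$. By convexity and Jensen's inequality, the upper limit of $\int_\Omega f(\D v)\dx$ is at most $\theta\int_\Omega f(\D u)\dx+(1-\theta)\int_\Omega f(\D\phi)\dx$. Letting $\theta\to1$, we obtain Lipschitz functions $v_k$ with boundary values $\phi$ such that $v_k\to u$ in $W^{1,1}(\Omega)$ and $\limsup_k\F[v_k]\le\F[u]$.

By the direct method, there is a minimizer $u_j\in\phi+W_0^{1,2}(\Omega)$ of
\[
 \F[v]+\frac1j\int_\Omega|\D v|^2\dx+\int_\Omega|v-u|^\beta\dx.
\]
The zero-order integrand of this functional satisfies \eqref{g} with $\Gamma+1$. The first-order integrand satisfies \eqref{low} with exponent $2$, so $u_j$ is Lipschitz by the case already proved. It also satisfies \eqref{low} with the original $p$ and $\nu$, so \eqref{glob} bounds $\D u_j$ uniformly in $j$. A subsequence converges uniformly to a Lipschitz function $u_\infty$. Comparison with $v_k$ and lower semicontinuity give
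\[
 \F[u_\infty]+\int_\Omega|u_\infty-u|^\beta\dx\le\F[u].
\]
Since $u$ is a minimizer, $u_\infty=u$.
\end{proof}

\subsection{Local boundedness and approximation}

For $g=0$ and doubling integrands, the next lemma is due to Hirsch and Sch\"affner \cite{HS21}. We follow their choice of cut-off functions, which goes back to Bella and Sch\"affner.

\begin{lemma}[local boundedness]\label{Lbdd}
Assume \eqref{g}, \eqref{growth}, $\Gamma\in L^{n/\beta}(\Omega)$, and $\frac1q\ge\frac1p-\frac1{n-1}$. Then local minimizers of $\F$ are locally bounded.
\end{lemma}

\begin{proof}
We may assume $q>p$ and work on $B_R\Subset\Omega$. Let $R/2\le\rho<\rho'\le R$, $d:=\rho'-\rho$, $\psi:=(u-k)_+$, and $A:=\{u>k\}\cap B_{\rho'}$. Let $\eta$ be a Lipschitz cut-off function between $B_\rho$ and $B_{\rho'}$. On $A\cap\{\eta>0\}$, convexity gives
\[
 f\big(\D u-\D(\eta^q\psi)\big)\le(1-\eta^q)f(\D u)+\eta^qf(-q\psi\D\eta/\eta).
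\]
By \eqref{Hoe} and the inequalities of Sobolev and Young, $\int\Gamma(\eta^q\psi)^\beta\dx\le c\int|\D(\eta^q\psi)|\dx+c|A|$. We compare $u$ with $u-\eta^q\psi$, use \eqref{growth}, and absorb $c\int_A\eta^q|\D u|\dx$. This gives
\[
 \int_{B_\rho}|\D\psi|^p\dx\le c|A|+c\int\psi^q|\D\eta|^q\dx.
\]
Put $J:=\int_{B_{\rho'}}(\psi^p+|\D\psi|^p)\dx$. The set $I$ of radii $\tau\in(\rho,\rho')$ with $\int_{\partial B_\tau}(\psi^p+|\D\psi|^p)\le2J/d$ has measure at least $d/2$. We take $\eta$ radial with $\eta'=-\mathbf 1_I/|I|$. Sobolev's inequality on spheres then yields $\int\psi^q|\D\eta|^q\dx\le c\,d^{1-q}(J/d)^{q/p}$.

Now let $k_0\ge1$, $k_i:=(2-2^{-i})k_0$, and $\rho_i:=(1+2^{-i})R/2$. Denote by $J_i$ the quantity $J$ for the level $k_i$ and the ball $B_{\rho_i}$. By the embedding $W^{1,p}\subseteq L^{pn/(n-1)}$, both $|\{u>k_{i+1}\}\cap B_{\rho_i}|$ and $\int_{B_{\rho_i}}(u-k_{i+1})_+^p\dx$ are at most $c^{i+1}J_i^{n/(n-1)}$. Hence
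\[
 J_{i+1}\le c^{i+1}\big(J_i^{q/p}+J_i^{n/(n-1)}\big),
\]
with $c$ independent of $k_0$. Since $J_0\to0$ as $k_0\to\infty$, we get $J_i\to0$ for large $k_0$. Thus $u\le2k_0$ on $B_{R/2}$. The lower bound is analogous.
\end{proof}

\begin{lemma}[approximation]\label{Lapp}
Assume \eqref{g} with $\Gamma\in L(\frac n\beta,\frac1{2-\beta})$, and the first inequality in \eqref{growth}. Let $u$ be a locally bounded local minimizer, and let $B\Subset\Omega$ be a ball. Then there are $\eps_j\in(0,1]$ and Lipschitz $(\Gamma+1)$-minimizers $u_j$ on $B$ for the integrands $f(z)+\eps_j|z|^2$, such that $\sup_j\|u_j\|_{L^\infty(B)}<\infty$ and $u_j\rightharpoonup u$ in $W^{1,p}(B)$.
\end{lemma}

\begin{proof}
Let $|u|\le H$ near $\overline B$, and let $\pi$ be the truncation of $\R$ to $[-H,H]$. Let $\phi_j$ be mollifications of $u$, and choose $\eps_j$ such that $\eps_j\int_B|\D\phi_j|^2\dx\to0$. Let $u_j\in\phi_j+W_0^{1,2}(B)$ minimize
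\[
 \int_B\big[f(\D v)+\eps_j|\D v|^2+g(\,\cdot\,,\pi(v))+|\pi(v)-u|^\beta\big]\dx.
\]
Since $f\ge f(0)$, we may replace $u_j$ by $\pi(u_j)$, so that $|u_j|\le H$. By Theorem \ref{T1} with exponent $2$, each $u_j$ is Lipschitz. Comparison with $\phi_j$ and Jensen's inequality give, with $\F$ taken over $B$,
\[
 \limsup_{j\to\infty}\Big(\F[u_j]+\int_B|u_j-u|^\beta\dx\Big)\le\F[u].
\]
So $(u_j)$ is bounded in $W^{1,p}(B)$. Every weak limit point $v$ has the boundary values of $u$ and satisfies $\F[v]+\int_B|v-u|^\beta\dx\le\F[u]$. By minimality, $v=u$.
\end{proof}

\subsection{The local gradient bound}

\begin{proof}[Proof of Theorem \ref{T2}]
The last assertion follows from Lemma \ref{Lbdd}, so let $u$ be locally bounded. Conditions \eqref{up} (with a larger $L$) and \eqref{gap} persist if $q$ is replaced by $\max\{q,2\}$. Hence we assume $q\ge2$.

Put $\lambda:=(1-n/p)_+$. By Lemma \ref{Lapp} and, for $p>n$, Morrey's embedding, it suffices to prove the following a priori estimate, in which we write $\Gamma$ for $\Gamma+1$. Let $u$ be a Lipschitz $\Gamma$-minimizer on $B_R$, $R\le1$, for $f_\eps(z):=f(z)+\eps|z|^2$ with $\eps\in(0,1]$. Suppose $|u(x)-u(y)|\le H|x-y|^\lambda$ on $B_R$. Then $\|\D u\|_{L^\infty(B_{R/2})}$ is bounded in terms of $n,p,q,\beta,\nu,L,[\Gamma],H,R$.

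Condition \eqref{gap} allows us to fix $\sigma$ with
\[
 \frac{q-p}2<\sigma<\frac1{1-\lambda}.
\]
Let $\Phi(\rho):=\max\{1,\|\D u\|_{L^\infty(B_\rho)}\}$. We apply Lemma \ref{Lloc} with $M:=\Phi(\rho')$ and $h_0:=\frac d3M^{-\sigma}$. First,
\[
 m(h_0)\le Hh_0^{\lambda-1}\le3Hd^{-1}M^{\sigma(1-\lambda)}.
\]
For $h\le h_0/2$ put $\theta:=3h/d$. Then $\theta\le M^{-\sigma}$, $|\zeta|\le\theta M$, and $|\overline z|\le M$. From \eqref{up} and $M^{q-p}\le\theta^{-(q-p)/\sigma}$ we obtain
\[
 \delta^2f_\eps(\overline z,\zeta)\le c\big(M^p\theta^{\min\{p,2\}}+M^q\theta^2\big)\le c\,M^p\theta^\kappa=:E,
 \qquad\kappa:=\min\Big\{1,2-\frac{q-p}\sigma\Big\}>0.
\]
In \eqref{jen}, the left-hand side is at most twice one of the two terms on the right. We use the second bound in \eqref{a} for the term $E$, and the first bound for the other term. Since $|\D\psi_{k,t}|\le|\D u_1-\D u_0|+2\theta M$ on $S$, this gives \eqref{hyp} for $w_h$ with
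\[
 b=c\,M\theta^{2\gamma},\qquad\gamma:=\frac\kappa{2\max\{p,2\}}.
\]
We apply Lemma \ref{Lthin} with $\rho_0=2$ and observe $\theta^\gamma(1+\log(2/h))\le c/d$. Thus
\[
 \frac{\|w_h\|_{L^\infty}}h\le c\,d^{-1}M\theta^\gamma+c\,M^{\frac{(2-p)_+}{2-\beta}}\,\widetilde\omega(h).
\]
We insert this in \eqref{tele}, use \eqref{sum}, and vary $e$. It follows that $\Phi(\rho)\le c\,d^{-1}\Phi(\rho')^\vartheta$ with
\[
 \vartheta:=\max\Big\{\sigma(1-\lambda),\ 1-\sigma\gamma,\ \frac{(2-p)_+}{2-\beta}\Big\}<1.
\]
Lemma \ref{Lit} completes the proof.
\end{proof}

\subsection{The limit H\"older exponent}

\begin{proof}[Proof of Theorem \ref{T3}]
We work in a subdomain on which $|\D u|\le M$, and on small balls.

\smallskip
\emph{Step 1: A substitute for the Euler equation.}
Let $\psi\in C_c^1(B_\ell(x_0))$ with $|\D\psi|\le1$. As in \cite[Section 5]{SS24}, we compare $u$ with $u\pm\ell^\alpha\psi$. Taylor's formula, \eqref{g}, and the definition of $\alpha$ give
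\begin{equation}\label{eul}
 \Big|\int\D f(\D u)\cdot\D\psi\dx\Big|\le c\,\ell^n\big(\ell^\alpha+\ell^{-\alpha}\ell^{(1+\alpha)\beta-n/s}\big)=2c\,\ell^{n+\alpha}.
\end{equation}
Let $\eta_\ell$ be standard mollifiers and $k_\ell(y):=\eta_\ell(y)\,y/\ell$. Differentiating $\eta_\ell*\varphi$ in $\ell$ shows, for $\varphi\in C_c^\infty(B_\rho(x_0))$,
\[
 \varphi=\eta_\rho*\varphi+\int_0^\rho\sum_{i=1}^nk_\ell^i*\D_i\varphi\,\mathrm d\ell.
\]
We apply \eqref{eul} to the translates of $\eta_\rho$ and $k_\ell^i$, whose gradients are bounded by $c\rho^{-n-1}$ and $c\ell^{-n-1}$. With Poincar\'e's inequality we obtain
\begin{equation}\label{eul2}
 \Big|\int\D f(\D u)\cdot\D\varphi\dx\Big|\le c\,\rho^{\alpha-1}\|\varphi\|_{L^1}+c\int_0^\rho\ell^{\alpha-1}\mathrm d\ell\ \|\D\varphi\|_{L^1}\le c\,\rho^\alpha\|\D\varphi\|_{L^1}.
\end{equation}
By density, this holds for all $\varphi\in W_0^{1,2}(B_\rho(x_0))$.

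\smallskip
\emph{Step 2: Excess decay.}
Let $\Psi(\rho):=\fint_{B_\rho(x_0)}|\D u-(\D u)_\rho|^2\dx$, where $(\D u)_\rho$ is the mean value. Choose $\widetilde f\in C^2(\R^n)$ with $\widetilde f=f$ on $\overline B_M$ and with bounded, uniformly positive Hessian. For instance, multiply $f$ by a cut-off function equal to $1$ on $B_{M+2}$, and add a large multiple of a smooth convex function with bounded Hessian which vanishes on $B_M$ and is uniformly convex outside $B_{M+1}$.

Let $v$ minimize $\int\widetilde f(\D v)\dx$ on $B_\rho(x_0)$ with the boundary values of $u$. Testing \eqref{eul2} with $u-v$ gives $\fint_{B_\rho(x_0)}|\D u-\D v|^2\dx\le c\rho^{2\alpha}$. De Giorgi's theorem, applied to the derivatives of $v$, yields $\tau>0$ with
\[
 \Psi(\theta\rho)\le c\,\theta^{2\tau}\Psi(\rho)+c\,\theta^{-n}\rho^{2\alpha}\qquad\text{for all }\theta\in(0,1).
\]
By iteration and Campanato's criterion, $\D u$ is continuous.

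Now let $A:=\D^2f((\D u)_\rho)$, and let $v$ instead solve $\operatorname{div}(A\D v)=0$ with the boundary values of $u$. Continuity of $\D u$ gives
\[
 \big|\D f(\D u)-\D f((\D u)_\rho)-A(\D u-(\D u)_\rho)\big|\le o(1)\,|\D u-(\D u)_\rho|
\]
as $\rho\to0$, locally uniformly in $x_0$. Hence \eqref{eul2} implies $\fint_{B_\rho(x_0)}|\D u-\D v|^2\dx\le o(1)\Psi(\rho)+c\rho^{2\alpha}$, and
\[
 \Psi(\theta\rho)\le c\big(\theta^2+o(1)\theta^{-n}\big)\Psi(\rho)+c\,\theta^{-n}\rho^{2\alpha}.
\]
Since $\alpha<1$, we can fix $\theta$ and then restrict $\rho$ so that the factor in front of $\Psi(\rho)$ is at most $\frac12\theta^{2\alpha}$. Iteration gives $\Psi(\rho)\le c\rho^{2\alpha}$, and Campanato's criterion gives the claim.
\end{proof}

\subsection{Optimality of the hypotheses}

\begin{prop}[counterexamples]\label{P}\mbox{}
\begin{enumerate}
\item[\rm(i)] Let $n\ge3$, $\beta\in(0,1]$, and $f(z)=\frac12|z|^2$. There is $g$ satisfying \eqref{g}, with $\Gamma\in L(n/\beta,\tau)$ for all $\tau>\frac1{2-\beta}$, for which $\F$ has a minimizer on a ball with linear boundary values and a gradient that is not locally bounded.
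\item[\rm(ii)] Let $n\ge4$ and $q>\frac{2(n-1)}{n-3}$. The integrand $f(z)=\frac12|z|^2+\frac1q|z_n|^q$ satisfies \eqref{low} and \eqref{up} with $p=2$. For $g=0$ it has a minimizer which is not locally bounded.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On $\Omega=B_{1/10}$ let $u(x):=x_1\log\log\frac1{|x|}$. Then $|\Delta u|\le b(x):=c\big(|x|\log\frac1{|x|}\big)^{-1}$. Hardy's inequality reads $\frac12\int|\D\varphi|^2\dx\ge c_0\int\varphi^2|x|^{-2}\dx$. Distinguishing whether $c_0|\varphi|\ge b|x|^2$ or not, we find
\[
 b|\varphi|\le c_0\frac{\varphi^2}{|x|^2}+\Gamma|\varphi|^\beta,\qquad
 \Gamma:=b^{2-\beta}\Big(\frac{|x|^2}{c_0}\Big)^{1-\beta}=c\,|x|^{-\beta}\Big(\log\frac1{|x|}\Big)^{\beta-2}.
\]
This $\Gamma$ has the stated integrability. For $g(x,y):=\Gamma(x)|y-u(x)|^\beta$ and $\varphi\in W_0^{1,2}(\Omega)$ we obtain
\[
 \F[u+\varphi]-\F[u]=\int_\Omega\big[\tfrac12|\D\varphi|^2-\varphi\Delta u+\Gamma|\varphi|^\beta\big]\dx\ge0.
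\]

(ii) Write $x=(x',x_n)$ and $\Omega:=B_{1/2}(e_n)$. We use the example of Giaquinta and Marcellini \cite{Gia87,Mar91}: for a suitable $c>0$, the function $v:=c\,x_n^{q/(q-2)}|x'|^{-2/(q-2)}$ has finite energy and minimizes $\int_\Omega[\frac12|\D'w|^2+\frac1q|\D_nw|^q]\dx$. Since $v$ is convex in $x_n$, we also have $\int|\D_nv|^2\dx\le\int|\D_n(v-\varphi)|^2\dx$ for $0\le\varphi\in W_0^{1,2}(\Omega)$. Hence $\F[v]\le\F[v-\varphi]$ for such $\varphi$.

Let $u$ minimize $\F$ with the boundary values of $v$. Then $\F[v]\le\F[\min\{u,v\}]$, and therefore $\F[\max\{u,v\}]\le\F[u]$. Strict convexity forces $u\ge v$, so $u$ is unbounded near $e_n$.
\end{proof}

For $p=2$ and $n\ge6$, the condition $\frac1q\ge\frac12-\frac1{n-1}$ reads $q\le\frac{2(n-1)}{n-3}$ and implies \eqref{gap}. Thus Theorem \ref{T2} and Proposition \ref{P}(ii) prove the equivalence stated in the introduction.

\section{Orthotropic functionals with arbitrary exponents}\label{S7}

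Here the Caccioppoli inequality controls only one partial derivative. That is enough for \eqref{thin}, but not for Sobolev's inequality. We therefore stop the level-set iteration by means of the qualitative Lipschitz bound.

\begin{proof}[Proof of Theorem \ref{T4}]
We may assume $s<\infty$. Lemma \ref{Lapp} applies with $p=\min_ip_i$. So it suffices to consider a Lipschitz $\Gamma$-minimizer $u$ on $B_R$, $R\le1$, for $f_\eps(z)=f(z)+\eps|z|^2$ with $\eps\in(0,1]$. We must bound $\|\D u\|_{L^\infty(B_{R/2})}$ in terms of $n$, the exponents, $R$, $\|\Gamma\|_{L^s}$, and $H:=\operatorname{osc}_{B_R}u$.

\smallskip
\emph{Step 1: Choice of scales.}
Put
\[
 P:=\max\{2,p_1,\dots,p_n\},\qquad\sigma:=\frac1{2P},\qquad
 \kappa:=\min\Big\{\frac1P,\frac{\beta-n/s}2\Big\},\qquad\gamma:=\frac\kappa P\le\sigma.
\]
Let $\Phi(\rho):=\max\{1,\max_j\|\D_ju\|_{L^\infty(B_\rho)}^{p_j}\}$. For $R/2\le\rho<\rho'\le R$ we write $T:=\Phi(\rho')$ and $M_j:=T^{1/p_j}$, so that $T^{2\sigma}\le M_j\le T$. We fix $i$ and apply Lemma \ref{Lloc} with
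\[
 e=\pm e_i,\qquad M=M_i,\qquad h_0:=\frac{d\,T^\sigma}{3M_i}.
\]
Then $m(h_0)\le3Hd^{-1}M_iT^{-\sigma}$. Now let $h=\xi h_0$ with $\xi\in(0,\frac12]$, and let $w:=w_h$. We have
\[
 hM_i\le\xi T^\sigma,\qquad|\zeta|\le\xi T^\sigma\le M_i(\xi/T)^\gamma,\qquad|\D w|\le c_0T.
\]

\emph{Step 2: The Caccioppoli inequality.}
We estimate $\delta^2f_\eps(\overline z,\zeta)$ term by term. A term with $p_j\ge2$ contributes at most $cM_j^{p_j-2}|\zeta|^2$. A term with $p_j<2$ contributes at most $c|\zeta|^{p_j}$, and the quadratic term at most $2|\zeta|^2$. Hence
\[
 \delta^2f_\eps(\overline z,\zeta)\le c\,\xi\,T^{1-1/P}.
\]
On the left-hand side of \eqref{cac} we keep only the $i$-th term. For $y_0,y_1\in[-M_i,M_i]$ we have
\[
 |y_0|^{p_i}+|y_1|^{p_i}-2\Big|\frac{y_0+y_1}2\Big|^{p_i}\ge c\,(|y_0|+|y_1|)^{p_i-2}|y_1-y_0|^2\ge c\,T\Big(\frac{|y_1-y_0|}{M_i}\Big)^P.
\]
Let $0<t\le hM_i$, and let $V_*$ be the volume of a ball of radius $t/(c_0T)$. Suppose $V:=|\{w>k\}|\ge V_*$. Then $\Gamma^{**}(V)\le\|\Gamma\|_{L^s}V_*^{-1/s}$, and \eqref{cac} with Jensen's inequality gives
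\[
 \Big(\frac1{VM_i}\int_S|\D_iu_1-\D_iu_0|\dx\Big)^P\le c\,\xi\,T^{-1/P}+c\,t^{\beta-n/s}T^{n/s-1}\le c\,(\xi/T)^\kappa.
\]
The last step uses $t\le\xi T^\sigma$, $1-n/s\ge\beta-n/s$, and $\sigma\le\frac12$. Taking the bound on $\zeta$ into account, we arrive at
\begin{equation}\label{ort}
 \frac1V\int|\D_i\psi_{k,t}|\dx\le c_1M_i(\xi/T)^\gamma,
\end{equation}
with $c_1\ge1$ independent of $t$ and $k$.

\smallskip
\emph{Step 3: Iteration.}
We choose the amplitude $t:=2c_1hM_i(\xi/T)^\gamma$. If $t>hM_i$, then $w\le t$ by Lemma \ref{Lloc}. Otherwise \eqref{thin} and \eqref{ort} show
\[
 |\{w>k+t\}|\le\tfrac12|\{w>k\}|\qquad\text{as long as }|\{w>k\}|\ge V_*.
\]
We have $|\{w>0\}|\le2^n$ and $t\ge c\,d\,(\xi/T)^2$. Hence $|\{w>Nt\}|<V_*$ for some integer $N\le c\big(1+\log\frac T{\xi d}\big)$. This implies $w\le(N+1)t$, since otherwise the bound $|\D w|\le c_0T$ would place a ball of volume $V_*$ in $\{w>Nt\}$. In both cases,
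\[
 \frac{\|w_h\|_{L^\infty}}h\le c\,d^{-1}M_i(\xi/T)^{\gamma/2}.
\]
We sum over $\xi=2^{-1},2^{-2},\dots$ in \eqref{tele} and use both signs of $e$. This gives $\|\D_iu\|_{L^\infty(B_\rho)}\le c\,d^{-1}M_iT^{-\gamma/2}$. Raising to the power $p_i$ and maximizing over $i$, we conclude
\[
 \Phi(\rho)\le c\,d^{-P}\,\Phi(\rho')^{1-\gamma/2}.
\]
Lemma \ref{Lit} now gives the required bound.
\end{proof}

\end{document}
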